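# Summing the complex trajectories in chaotic dynamical tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sum the infinite set of complex trajectories that describe chaotic dynamical tunneling in systems with two degrees of freedom. First, we derive the hierarchy of their suppression exponents near the limiting solution, which Levkov, Panin and Sibiryakov selected heuristically. Second, we obtain the tunneling probability in closed form, including the prefactor and the interference pattern. The chaotic dynamics enters through one classical function, the Laplace transform of a fractal exit set. The prefactor has no semiclassical limit. It oscillates in energy with relative amplitude of order one, and after averaging over energy it is still a periodic function of the logarithm of the Planck constant. The general derivation is semiclassical. We also prove the result directly from the Schrödinger equation for waveguides in which an Eckart barrier is followed by an arbitrary smooth scatterer.

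## I. Introduction

The probability of a classically forbidden process is usually written as

$$
\mathcal P\simeq g^{\gamma}A\,e^{-F/g^2},\tag{1}
$$

where $g^2\to0$ is the effective Planck constant and $\gamma$, $A$, $F$ do not depend on $g$. The method of complex trajectories [2] expresses these quantities through a complex solution of the classical equations. In chaotic systems there are infinitely many such solutions [3,4], and one has to decide which of them matter and how to add them. A recent review is Ref. [5].

Levkov, Panin and Sibiryakov [1] studied this problem for reflection in a two-dimensional waveguide. They classified the complex trajectories by deforming real ones. They argued heuristically, and checked numerically, that $F$ is given by a limiting solution which ends on an unstable periodic orbit, the sphaleron. Three questions were left open:

1. Should the prefactor be computed from the limiting solution, or from a sum over the trajectories that accumulate at it?
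2. Can the oscillations of the exact probability with energy be reproduced semiclassically?
3. Does the amplitude of the oscillations of $g^2\ln\mathcal P$ vanish as $g\to0$?

Tunneling through a sphaleron was discovered in Refs. [4,6]. Refs. [7,8] computed its inclusive prefactor and tested it in a regular model. The result has the form (1), with no oscillating terms. Ref. [8] also found, for a fixed final state, a sequence of trajectories that accumulate at the sphaleron, interfere, and modulate the prefactor periodically in $\ln g$. These calculations do not include a chaotic decay of the sphaleron.

In this paper we answer the three questions. Our main result is Eqs. (17)–(19). It replaces the constant $A$ by an explicit positive function of two phases, which are set by the action of the sphaleron divided by $g^2$ and by $\ln g$. The dependence on the first phase is the interference pattern. The dependence on the second survives any smoothing in energy on the scale $g^2$, and it encodes the classical fractal. Thus Eq. (1) fails even for the smoothed probability to which it was applied in Ref. [1].

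For the model of Ref. [1], the derivation is semiclassical and rests on assumptions stated in Sec. IV. For the class of waveguides in Sec. V we give a proof that does not use complex trajectories, and the two calculations agree, including the normalization. We report no new numerical computations.

Several ingredients have precedents. Gamma-function amplitudes near a hyperbolic point are standard [9], and sums over repetitions of one unstable orbit appear in the theory of scars [10]. Real homoclinic orbits were linked to tunnel splittings in Ref. [11], and scattering states were decomposed along unstable manifolds in Ref. [12]. Log-periodic prefactors are known in noise-activated escape through an unstable cycle [13], where probabilities are summed rather than amplitudes.

Section II introduces the model and Sec. III the classical quantities. The sum over complex trajectories is performed in Sec. IV. Section V contains the exact result, and Sec. VI the discussion. Two technical steps are given in the Appendices.

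## II. Setup

We write $\hbar\equiv g^2$ and consider

$$
H=-\frac{\hbar^2}{2}(\partial_x^2+\partial_y^2)+U(x,y),\qquad U\to \frac{y^2}{2}\quad\text{as }x\to\pm\infty .\tag{2}
$$

The model of Ref. [1], in rescaled variables, is

$$
U=\tfrac12\big(y-a_0e^{-x^2/2}\big)^2,\qquad a_0=0.8 .\tag{3}
$$

The particle comes from the right with total energy $E$, in level $\mathcal N$ of the transverse oscillator. The corresponding classical transverse energy is $N=\hbar(\mathcal N+\frac12)$ for highly excited states and $N=0$ for the ground state. We denote by $\mathcal P(E)$ the total probability of leaving toward $x\to+\infty$. This process is classically forbidden for $N$ below a boundary $N_b(E)$. The smoothed probability of Ref. [1] is

$$
\mathcal P^{(s)}(E)=\int\frac{d\varepsilon}{\Sigma\sqrt\pi}\,e^{-\varepsilon^2/\Sigma^2}\,\mathcal P(E+\hbar\varepsilon),\tag{4}
$$

with $\Sigma$ fixed.

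We use the following numerical findings of Ref. [1]. The model has a near sphaleron at $x\approx1$ and a far sphaleron at $x\approx-1$. The initial data of reflected real trajectories form infinitely many domains, interlaced with transmitted ones. Each domain continues to a complex trajectory that ends on the near sphaleron. In the main sequence of these trajectories, the $j$-th member first makes $j$ oscillations at the far sphaleron. As $j\to\infty$ the sequence tends to the limiting solution, which stays at the far sphaleron forever. From now on $F$ denotes the exponent of this solution.

## III. Classical reflections

Fix $E$ and take a Poincaré section transverse to the far sphaleron. By Moser's theorem [14], there are real analytic canonical coordinates near the fixed point in which the return map is

$$
(u,s)\mapsto\big(ue^{B(I)},\,se^{-B(I)}\big),\qquad I=us .\tag{5}
$$

Here $s$ is the momentum conjugate to $u$. We write $\beta=B(0)>0$, so that $\Lambda=e^\beta$ is the Floquet multiplier.

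The map changes the form $s\,du$ by $IB'(I)\,dI$. Hence the reduced action gained in one turn is

$$
W+\int_0^I I'B'(I')\,dI'=W+O(I^2),\tag{6}
$$

where $W=\oint\mathbf p\,d\mathbf q$ is the action of the sphaleron. Boundary terms from the change of coordinates cancel between successive turns. The period of the sphaleron is $\tau=dW/dE$.

The unstable manifold $s=0$ has two branches. We take $u<0$ on the one that leaves to the left, so the branch $u>0$ enters the chaotic region. Split this half-line into three sets according to the fate of the real trajectory. It leaves to the right for $u\in\mathcal R$, leaves to the left for $u\in\mathcal L$, and stays trapped for $u\in\mathcal K$. The sets $\mathcal R$ and $\mathcal L$ are open.

The points $u$ and $\Lambda u$ lie on the same trajectory, so

$$
\Lambda\mathcal R=\mathcal R,\qquad\Lambda\mathcal L=\mathcal L,\qquad\Lambda\mathcal K=\mathcal K .\tag{7}
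$$

We rescale $u$ so that $[1,\Lambda]$ lies in the domain of the coordinates, and use Eq. (7) to extend the sets to all $u>0$. If the trapped orbits form a uniformly hyperbolic set, then $\mathcal K$ has zero length [15].

The chaotic dynamics will enter the answer only through

$$
\varrho(z)=z\int_{\mathcal R}e^{-zu}\,du,\qquad\operatorname{Re}z>0 .\tag{8}
$$

By Eq. (7), $\varrho(\Lambda z)=\varrho(z)$. Expanding the indicator function of $\mathcal R$ in a Fourier series in $\ln u$ gives

$$
\varrho(z)=\sum_{m\in\mathbb Z}\chi_m\,\Gamma(1+iq_m)\,z^{-iq_m},\qquad
\chi_m=\frac1\beta\int_{\mathcal R\cap[1,\Lambda)}\frac{du}{u^{1+iq_m}},\qquad q_m=\frac{2\pi m}{\beta}.\tag{9}
$$

The mean value $\chi_0$ is the classical probability for the sphaleron to decay to the right, given that it decays along the branch $u>0$. The Gamma function has no zeros. Therefore $\varrho$ determines $\mathcal R$ up to a null set, and $\varrho$ is constant only if $\mathcal R$ has zero or full measure.

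For later comparison we estimate $\beta$ in the model (3) in the adiabatic approximation. The transverse frequency is $\omega(x)=(1+a_0^2x^2e^{-x^2})^{1/2}$. The motion along the axis obeys $E=\frac12\omega^2\dot x^2+J\omega$, where $J$ is the adiabatic invariant. At $x=-1$ one has $\omega^2=1+a_0^2/e$, $\omega''=-2a_0^2/(e\omega)$ and $J=E/\omega$. The instability rate is $(J|\omega''|)^{1/2}/\omega$, so

$$
\tau\approx\frac{2\pi}{\omega}\approx5.65,\qquad
\beta\approx\frac{2\pi}{\omega^3}\sqrt{\frac{2a_0^2E}{e}}\approx3.14\sqrt E .\tag{10}
$$

This estimate is controlled only at small $E$.

## IV. Semiclassical study

The complexified initial conditions define a complex curve on the Poincaré section. The limiting solution is a point where this curve meets the stable manifold $u=0$. We assume that the crossing is transverse, so that nearby the curve is a graph $u=\zeta$, $s=s_{in}(\zeta)$. We define

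$$
k=-is_{in}(0)=|k|e^{-i\alpha},\qquad \kappa=\operatorname{Re}k .\tag{11}
$$

The action on the curve, including the initial-state term, obeys $dS_{in}=s_{in}d\zeta$ and $2\operatorname{Im}S_{in}(0)=F$.

The WKB amplitude is transported as the square root of a flux density. For unit incoming flux, its squared modulus at $\zeta=0$ is

$$
D=\frac1{2\pi}\left|\frac{\partial\phi_0}{\partial\zeta}\right|\quad(N>0),\qquad\quad
D=\frac1{\sqrt{\pi\hbar}}\left|\frac{\partial y_i}{\partial\zeta}\right|\quad(\mathcal N=0).\tag{12}
$$

Here $\phi_0$ and $y_i$ are the oscillator phase and coordinate on a distant line $x=\text{const}$. The first formula expresses the uniform distribution of phases in an excited state. The second follows from the normalization of the Gaussian ground state.

We now iterate the curve $j$ times and look at the part with bounded $u$. There $I=O(\Lambda^{-j})$, and the equation $u=\zeta e^{jB(I)}$ has the unique solution $\zeta=\Lambda^{-j}u\,[1+O(j\Lambda^{-j})]$. By Eq. (6), the action on the image is

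$$
S_j(u)=S_{in}(0)+jW+ik\Lambda^{-j}u+O(j\Lambda^{-2j}),\tag{13}
$$

uniformly for bounded complex $u$. The amplitude is multiplied by $\Lambda^{-j/2}[1+O(j\Lambda^{-j})]$.

**The hierarchy of exponents.** Let $v\in\mathcal K\cap[1,\Lambda)$. Suppose that the stable manifold through $(v,0)$ is an analytic graph $u=h(s)$. For a uniformly hyperbolic trapped set this holds for every $v$, with uniform bounds on $h$ in a fixed complex disc.

The $j$-th image of the incoming curve is $s=S_j'(u)=O(\Lambda^{-j})$. For all $j$ larger than some $j_0$, it therefore meets the graph at exactly one point, with $u=v+O(\Lambda^{-j})$. The complex trajectory through this point converges to the real trajectory through $(v,0)$. Their remaining actions differ by the integral of $s\,du$ along the graph between the two points, which is $O(\Lambda^{-2j})$. Equation (13) then gives the suppression exponent

$$
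F_j(v)=F+2\kappa\,v\,\Lambda^{-j}+O(j\Lambda^{-2j}).\tag{14}
$$

The solutions of Ref. [1] correspond to the end points $v$ of the intervals of $\mathcal R$. The main sequence corresponds to one fixed $v$.

Equation (14) covers the main sequence and all secondary sequences at once. If $\kappa>0$, every solution with sufficiently large $j$ is more suppressed than the limiting one, however complicated its later history, and the infimum of their exponents is $F$. If $\kappa<0$, the inequality is reversed. Thus, near the limiting solution, the selection rule of Ref. [1] reduces to the sign of one number.

Reference [1] fitted its data by $F_j=F+ae^{-bj}$ with free $b$. Equation (14) identifies $b=\beta$. The table compares ratios formed from Table I of that paper with the estimate (10).

| $E$ | 0.1 | 0.3 | 0.5 | 0.7 | 0.9 |
|---|---|---|---|---|---|
| $(F_1-F)/(F_2-F)$ from Ref. [1] | 2.9 | 6.0 | 9.2 | 12 | 20 |
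| $\Lambda$ from Eq. (10) | 2.7 | 5.6 | 9.2 | 13.8 | 19.7 |

No parameter is fitted. In the last two columns the published denominator has only one significant digit. The same data show that $F_j>F$, that is, $\kappa>0$.

**The sum over trajectories.** We assume that $\kappa>0$ and that $\mathcal K$ has zero length. As in Ref. [1], we also assume that the limiting solution is not removed by the Stokes phenomenon, and that solutions which do not start close to it are more strongly suppressed.

The stationary wave at a real point $u>0$ of the section is a sum over the number of turns. Each turn adds the phase $\Theta=W/\hbar-\pi\sigma/2$, where $\sigma$ is the Maslov index. By Eq. (13), the wave equals $D^{1/2}e^{-F/2\hbar}\Phi(u)$ up to a constant phase, with

$$
\Phi(u)=\sum_{j\in\mathbb Z}e^{ij\Theta}\Lambda^{-j/2}\exp\!\big(-k\Lambda^{-j}u/\hbar\big).\tag{15}
$$

The sum is dominated by $\Lambda^{-j}\sim\hbar$. There the remainder in Eq. (13) gives a relative error $O(\hbar\ln\hbar)$. Terms with bounded or negative $j$ are exponentially small, which allowed us to extend the sum to all integers. The dominant terms differ in momentum $s$ by only $O(\hbar)$, so they interfere fully however small $\hbar$ is.

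Apply Poisson summation to Eq. (15), with $\Lambda^{-j}$ as the integration variable. This gives

$$
\Phi(u)=\frac1\beta\sum_{n\in\mathbb Z}\Gamma(\tfrac12-i\nu_n)\Big(\frac{ku}{\hbar}\Big)^{-\frac12+i\nu_n},\qquad
\nu_n=\frac{\Theta-2\pi n}{\beta}.\tag{16}
$$

The series converges exponentially because $|\alpha|<\pi/2$.

This wave lies on the real unstable manifold, and its further motion is classically allowed. Every trajectory of the branch crosses the interval $[1,\Lambda)$ once. The flux reaching the right end of the waveguide is thus the integral of $|\Phi|^2$ over $\mathcal R\cap[1,\Lambda)$.

This last step requires that different chaotic histories do not interfere in the total flux, and that very long histories are negligible. Both facts are established in Steps 3 and 4 of Sec. V and in Appendix B. Those arguments use only that a wave packet of finite duration is emitted along the unstable manifold. We obtain

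$$
\boxed{\;\mathcal P(E)\simeq\frac{\hbar D}{|k|}\,\mathcal A_{\mathcal R}\;e^{-F/\hbar}\;}\tag{17}
$$

where, for any scale-invariant set $X$,

$$
\mathcal A_X=\frac1{\beta^2}\int_{X\cap[1,\Lambda)}\frac{du}{u}\,
\bigg|\sum_{n}\Gamma(\tfrac12-i\nu_n)\Big(\frac{ku}{\hbar}\Big)^{i\nu_n}\bigg|^2 .\tag{18}
$$

Equation (17) is meant in the sense that the relative error, averaged in absolute value over an energy window of width $O(\hbar)$, tends to zero. By Eq. (12), the power of $g$ is $\gamma=2$ for $N>0$ and $\gamma=1$ for the ground state. These values were taken over from the regular case [7] in Ref. [1], and we see that chaos does not change them.

A second form follows from Eq. (15). Write $|\Phi|^2$ as a double sum over $j$ and $j'$, set $l=j-j'$, and substitute $w=\Lambda^{-j'}u$. By Eq. (7), the sum over $j'$ joins the integration domains into the whole of $\mathcal R$. Hence

$$
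\mathcal A_{\mathcal R}=\sum_{l\in\mathbb Z}\frac{e^{il\Theta}\,\varrho(z_l)}{2\cosh(l\beta/2+i\alpha)},\qquad
z_l=\frac{\bar k+k\Lambda^{-l}}{\hbar}.\tag{19}
$$

All sums converge absolutely, since $|\varrho(z)/z|\le1/\operatorname{Re}z$.

**The interference pattern.** Let $\mathcal R$ be nonempty. The function $\mathcal A_{\mathcal R}$ is continuous and periodic in $\Theta$ and $\ln\hbar$, with periods $2\pi$ and $\beta$.

It is strictly positive. Indeed, the sum in Eq. (18) is analytic in $u$ and is not identically zero, because its Fourier coefficients do not vanish.

It is also never constant in $\Theta$. Otherwise $\varrho$ would vanish at all $z_l$ with $l\ge1$. These points accumulate at $\bar k/\hbar$, inside the domain of analyticity, so $\varrho$ would vanish identically.

By compactness, the ratio of the maximum of $\mathcal A_{\mathcal R}$ over $\Theta$ to its minimum stays bounded and stays away from one as $\hbar\to0$. So the leading oscillations of $\mathcal P$ do not die out, and those of $g^2\ln\mathcal P$ have amplitude of order exactly $g^2$. Their period in energy is $2\pi\hbar/\tau$, which is about $1.1g^2$ by Eq. (10). The leading pattern is periodic even though the dynamics is chaotic.

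When the whole branch leaves to the right, $\varrho=1$ and Eq. (18) becomes

$$
\mathcal A=\frac\pi\beta\sum_n\frac{e^{2\alpha\nu_n}}{\cosh\pi\nu_n}.\tag{20}
$$

Thus the inclusive probability oscillates in regular systems too. The relative amplitude is $O(e^{-\beta/2})$, which is negligible in the strongly unstable model of Ref. [8].

**The smoothed probability.** The average (4) multiplies the $l$-th term of Eq. (19) by $\exp[\Sigma^2(T+il\tau)^2/4]$, where $T=-\partial F/\partial E$. For $\Sigma=1$ the first harmonic is damped by $e^{-\tau^2/4}\approx3\times10^{-4}$ relative to the mean. This is comparable to the factor $10^{-3}$ observed in Ref. [1]. Keeping only $l=0$,

$$
\mathcal P^{(s)}\simeq e^{\Sigma^2T^2/4}\,\frac{\hbar D}{2\kappa}\;\varrho\Big(\frac{2\kappa}{\hbar}\Big)\,e^{-F/\hbar}.\tag{21}
$$

If $\mathcal R$ and $\mathcal L$ are both nonempty, as in the model (3), then $\varrho$ is not constant. In that case $g^{-\gamma}e^{F/g^2}\mathcal P^{(s)}$ has no limit as $g\to0$. Its average over $\ln g$ is the value for a regular decay multiplied by the classical branching ratio $\chi_0$.

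Since $|\chi_m|\le\chi_0$, the relative modulation is at most

$$
2\sum_{m\ge1}\Big(\frac{\pi q_m}{\sinh\pi q_m}\Big)^{1/2}.
$$

At $E=0.5$, Eq. (10) gives a bound of about 10%, and one period corresponds to a factor of about 3 in $g$. The two-point fits of Ref. [1], which used $0.07\le g\le0.1$, could not have detected it.

## V. Exact quantum computations

We now prove Eq. (17) for the potentials

$$
U=\frac{\lambda^2}{2\cosh^2x}+\frac{y^2}{2}+Q(x,y).\tag{22}
$$

Here $Q$ is any real, smooth, compactly supported function located to the right of the barrier. It may contain a second barrier and a bend, so the motion behind the first barrier can be chaotic or mixed. We denote by $H_0$ the Hamiltonian with $Q=0$. The sphaleron is the transverse oscillation at $x=0$. Its energy is $N_*=E-\lambda^2/2>0$, and $\beta=2\pi\lambda$.

The particle now comes from the left, with definite total energy. Its transverse state is a displaced ground state:

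$$
\sum_{N_n\le N_1}c_n\,\frac{e^{ip_nx/\hbar}}{\sqrt{p_n}}\,h_n(y),\qquad
c_n^2=e^{-N_0/\hbar}\,\frac{(N_0/\hbar)^n}{n!},\quad c_n>0.\tag{23}
$$

Here $h_n$ are the oscillator eigenfunctions, $N_n=\hbar(n+\frac12)$, and $p_n^2/2+N_n$ equals the total energy. We require

$$
N_*<N_0<N_1<E,\qquad \theta\equiv\ln\frac{N_0}{N_*}<\frac{2\pi}{\lambda}.\tag{24}
$$

The cutoff $N_1$ removes the closed and slow channels and changes the norm by an exponentially small amount. Choose $x_0>0$ beyond all turning points, so that $\lambda^2/(2\cosh^2x_0)<E-N_1$. We take $Q$ to be supported in $x_0+1<x<x_1$.

Since $N_0>N_*$, the classical particle is turned back by the barrier. Leaving toward $x\to+\infty$ is again classically forbidden. The process is a fixed-energy, two-dimensional relative of the activation processes of Ref. [16].

Put $n_*=N_*/\hbar-\frac12$, and let $c_*$ be $c_n$ continued to $n=n_*$. Stirling's formula gives

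$$
c_*^2\simeq\sqrt{\frac{\hbar}{2\pi N_0}}\;e^{-F/\hbar},\qquad F=N_0-N_*-\theta N_* .\tag{25}
$$

Use action-angle variables with $y=\sqrt{2N}\cos\phi$ and $\dot\phi=1$. Near the barrier, the right branch of the unstable manifold is $p_x=\lambda\tanh x$, $N=N_*$. We label its trajectories by $u=e^{-\lambda\phi}\sinh x$. This quantity is conserved and is defined up to powers of $\Lambda$. The sets $\mathcal R$, $\mathcal L$, $\mathcal K$ are defined as in Sec. III by the full flow, including $Q$.

**Theorem.** *Let $\mathcal A_X$ be given by Eq. (18) with $\Theta=2\pi(n_*+\varepsilon)$ and $k=\lambda e^{-i(\pi-\lambda\theta)/2}$. Define*

$$
\hat{\mathcal P}(\varepsilon)=\frac{\mathcal P(E+\hbar\varepsilon)}{\lambda c_*^2e^{\theta\varepsilon}} .
$$

*For every real $f\in C_0^\infty(\mathbb R)$, as $\hbar\to0$,*

$$
\int f^2\mathcal A_{\mathcal R}\,d\varepsilon-o(1)\le\int f^2\hat{\mathcal P}\,d\varepsilon\le\int f^2\mathcal A_{\mathcal R\cup\mathcal K}\,d\varepsilon+o(1).\tag{26}
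$$

*If $\mathcal K$ has zero length, then*

$$
\int f^2\,\big|\hat{\mathcal P}-\mathcal A_{\mathcal R}\big|\,d\varepsilon\to0 .\tag{27}
$$

In particular, if a single trajectory of the unstable manifold leaves to the right, the averaged probability lies between two positive multiples of $g\,e^{-F/g^2}$. This conclusion needs no hyperbolicity of the trapped set.

The proof separates the exponentially small wave from the large one by an exact identity. After that, ordinary WKB theory for finite times and unitarity suffice.

*Step 1: reduction to a small source.* Let $\psi_n(x)$ be the one-dimensional scattering solution incident from the left with unit flux, at longitudinal energy $E+\hbar\varepsilon-N_n$. The packet

$$
\Psi_0(t)=\int\frac{d\varepsilon}{\sqrt{2\pi}}\,f(\varepsilon)\,e^{-i(E/\hbar+\varepsilon)t}\sum_nc_n\psi_n(x)h_n(y)
$$

evolves with $H_0$. Let $\eta(x)$ be a smooth step that rises from 0 to 1 inside $[x_0,x_0+1]$. Since $Q(1-\eta)=0$, the exact solution with the same incoming wave is $(1-\eta)\Psi_0+\Psi_1$, where

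$$
\Psi_1(t)=\frac i\hbar\int_{-\infty}^te^{-iH(t-t')/\hbar}\,[H_0,\eta]\,\Psi_0(t')\,dt' .\tag{28}
$$

The integral $\int f^2\,\mathcal P(E+\hbar\varepsilon)\,d\varepsilon$ is the limit, as $t\to\infty$, of the squared norm of $\Psi_1$ in the region $x>x_1$.

Set $t_\hbar=\lambda^{-1}\ln(\lambda/\hbar)$, and let $\Xi_n(t)$ be the $n$-th mode of $[H_0,\eta]\Psi_0(t_\hbar+t)/(\hbar c_*)$. Appendix A shows that

$$
\|\Xi_n(t)\|\le C\,e^{-\delta|n-n_*|}\,(1+|t|)^{-2},\tag{29}
$$

with $C$ and $\delta>0$ independent of $\hbar$. We may therefore keep only the modes with $|n-n_*|\le M$, and cut the source off smoothly at $|t|\sim M$. By unitarity this changes $\Psi_1/c_*$ by $O(1/M)$ in norm, uniformly in time and in $\hbar$.

*Step 2: the form of the source.* The transmission amplitude of the Eckart barrier is [17]

$$
b_n=\frac{\Gamma(\frac12+i\mu-iK)\,\Gamma(\frac12-i\mu-iK)}{\Gamma(-iK)\,\Gamma(1-iK)},\qquad
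K=\frac{p_n}{\hbar},\quad\mu^2=\frac{\lambda^2}{\hbar^2}-\frac14 .\tag{30}
$$

There are no turning points at $x\ge x_0$. The Liouville–Green approximation [18] therefore holds there, uniformly in $n$:

$$
\psi_n=\frac{b_n}{\sqrt{p(x)}}\exp\Big\{\frac i\hbar\Big[p_nx-\int_x^\infty\big(p(x')-p_n\big)dx'\Big]\Big\}\,[1+O(\hbar)],\tag{31}
$$

where $p(x)$ is the local momentum.

The longitudinal energy equals $\lambda^2/2+\hbar\lambda\nu_n$, with $\nu_n=(n_*+\varepsilon-n)/\lambda$ as in Eq. (16). For bounded $\nu_n$ we have $K-\mu=\nu_n+O(\hbar)$. Stirling's formula then gives, up to a phase independent of $n$ and $\varepsilon$,

$$
b_n=\frac{e^{\pi\nu_n/2}}{\sqrt{2\pi}}\,\Gamma(\tfrac12-i\nu_n)\Big(\frac{\lambda}{2\hbar}\Big)^{i\nu_n}[1+o(1)] .\tag{32}
$$

Three further factors depend on $n$:

- Expanding the exponent in Eq. (31) about the barrier-top energy gives $(2\sinh x)^{i\nu_n}$.
- The coefficients obey $c_n/c_*=e^{\theta(\varepsilon-\lambda\nu_n)/2}[1+o(1)]$.
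- The function $h_n$ is a WKB state on the circle $N=N_*$, with amplitude $e^{i(n-n_*)\phi}/\sqrt{2\pi}$. Its multivaluedness compensates that of the WKB phase.

On $[x_0,x_0+1]$, the retained part of $\Psi_0(t_\hbar+t)/c_*$ is thus, up to $o(1)$, a WKB state on the unstable manifold. Its amplitude with respect to $dx\,d\phi$ is

$$
a=\frac{1}{(2\pi)^{3/2}\sqrt{\dot x}}\int d\varepsilon\,f\,e^{\theta\varepsilon/2}e^{-i\varepsilon(t+t_\hbar-\phi)}\sum_n\Gamma(\tfrac12-i\nu_n)\Big(\frac{ku}{\hbar}\Big)^{i\nu_n}.\tag{33}
$$

Up to a constant phase, $a$ depends on $\hbar$ only through $n_*$ modulo 1 and $t_\hbar$ modulo $2\pi$. These range over a compact set, so the estimates below are uniform.

Consider the time-integrated flux $\int\dot x|a|^2dt\,d\phi$ carried by trajectories with labels in $X$. Use Parseval's identity and $|d\phi|=du/(\lambda u)$. As $M\to\infty$, this flux tends to

$$
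w(X)=\lambda\int d\varepsilon\,f^2e^{\theta\varepsilon}\mathcal A_X .\tag{34}
$$

*Step 3: propagation for a finite time.* We use the standard WKB theorem [19]. Suppose a source is a WKB state with smooth amplitude on a compact part of an invariant Lagrangian manifold. On bounded time intervals the solution is then a WKB state on that manifold, up to $O(\hbar)$ in norm. Its amplitude obeys the transport equation, including through caustics.

In our case the source has amplitude $-i\eta'\dot x\,a$. The function $a$ solves the homogeneous transport equation, and $\int\eta'dx=1$. Hence the amplitude behind the source is $a$ itself, cut off at emission times of order $M$ and carried along the flow of $H$. This flow preserves the weight of every set of labels.

A trajectory of the unstable manifold never returns to the same point of phase space. Every compact part of the branch is therefore an embedded surface, however it is folded. For a WKB state on an embedded surface, the squared norm tends to the integral of the squared amplitude. In particular, different chaotic histories do not interfere in the limit.

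*Step 4: the infinite-time limit.* Define the outgoing regions $O_+=\{x>x_1,\,p_x>0\}$ and $O_-=\{x<0,\,p_x<0\}$. In each of them the variables separate and the force points outward. Trajectories with labels in $\mathcal R$ eventually enter $O_+$, and those with labels in $\mathcal L$ enter $O_-$.

We use the standard outgoing estimate [20]. A bounded state localized semiclassically in a compact subset of $O_+$ stays in $x>x_1$ for all later times, up to $o(1)$ in norm uniformly in time. The same holds for $O_-$ and the region $x<0$.

Let $\Psi_M$ be the truncated version of $\Psi_1/c_*$, taken at a large fixed time $t_1$ after $t_\hbar$. Let $\Psi_\pm$ be the WKB states obtained by multiplying its amplitude by cutoffs supported in $O_\pm$, with values in $[0,1]$. By Step 3, we can choose $M$, $t_1$ and the cutoffs so that $\|\Psi_+\|^2$ and $\|\Psi_-\|^2$ are arbitrarily close to $w(\mathcal R)$ and $w(\mathcal L)$ for small $\hbar$.

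The overlap $\langle\Psi_+|\Psi_M\rangle$ is conserved, and its modulus is at least $\|\Psi_+\|^2-o(1)$. Since $\Psi_+$ stays in $x>x_1$, the Cauchy–Schwarz inequality gives

$$
\|\Psi_M\|_{x>x_1}\ge\|\Psi_+\|-o(1)
$$

at all later times. Likewise $\|\Psi_M\|_{x<0}\ge\|\Psi_-\|-o(1)$.

The total squared norm is conserved and is arbitrarily close to $w(\mathcal R)+w(\mathcal L)+w(\mathcal K)$. The weight that leaves to the right therefore lies between $w(\mathcal R)-o(1)$ and $w(\mathcal R)+w(\mathcal K)+o(1)$. Absorbing $e^{\theta\varepsilon/2}$ into $f$ gives Eq. (26). Equation (27) is deduced in Appendix B. ∎

**Comparison with Sec. IV.** Near the barrier top, take $u=(p_x+\lambda x)/2\lambda$ and $s=p_x-\lambda x$, so that $N=N_*-\lambda us$ to leading order. On the stable manifold $s=\lambda e^{-\lambda t}$, where $x\simeq\lambda t$ in the remote past.

The coherent state corresponds to the complex curve $\sqrt Ne^{-i\phi}=\sqrt{N_0}$ at $t=0$. The limiting solution has $N=N_*$ and hence $\phi=t+i\theta/2$. It crosses the section $\phi=0$ at $s=\lambda e^{i\lambda\theta/2}$. This reproduces the value of $k$ in the Theorem, and the bound on $\theta$ in Eq. (24) ensures $\kappa>0$.

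The exponent obeys $dF/dN_*=-2\operatorname{Im}\phi=-\theta$ and vanishes at $N_*=N_0$, in agreement with Eq. (25). Finally, on the incoming curve $|dy_i|=|dN|/\sqrt{2N_0}$ and $|dN|=\lambda|k|\,|d\zeta|$. Equation (12) gives

$$
\frac{\hbar D}{|k|}=\lambda\sqrt{\frac{\hbar}{2\pi N_0}} .
$$

So the semiclassical formula (17) coincides with the exact asymptotics in the exponent, the normalization and both oscillating phases.

## VI. Summary and discussion

We have extended the result of Ref. [1] from the suppression exponent to the full leading asymptotics of chaotic tunneling. Near the limiting solution, its heuristic selection rule follows from Eq. (14), which also explains the published convergence rates.

The three questions of the Introduction are answered as follows.

1. The prefactor requires a sum. It is dominated by trajectories that make about $\beta^{-1}\ln(1/g^2)$ oscillations at the sphaleron and then follow any real path to the exit.
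2. The interference pattern is given by Eq. (19).
3. The oscillations of $g^2\ln\mathcal P$ vanish like $g^2$, while those of $\mathcal P$ keep a finite relative amplitude.

In addition, the smoothed prefactor is periodic in $\ln g$. Given $D$ and $k$, its harmonics determine the fractal set $\mathcal R$ up to a null set.

Some issues remain open. The proof in Sec. V uses separability on the entrance side of the sphaleron. For the model (3), the dominance of the limiting solution over distant complex trajectories remains an assumption, supported by the computations of Ref. [1]. The zero length of $\mathcal K$ is also assumed there.

Equation (27) allows exceptional energies of vanishing relative measure, such as narrow resonances of stable islands. We have also not estimated the rate of convergence. At finite $g$, interference between different chaotic histories can add an irregular component to the periodic pattern, and its size should depend on the classical escape rate.

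## Appendix A: A uniform bound on the source

Here we prove Eq. (29) for $\varepsilon$ in the support of $f$. All $p_n$ lie in a fixed compact subset of $(0,\infty)$, and $|n-n_*|=O(1/\hbar)$.

The function $\ln c_n^2$ is concave in $n$, and its slope at $n_*$ is $\theta+O(\hbar^2)$. Hence

$$
c_n^2\le Cc_*^2e^{\theta(n-n_*)} .
$$

Equation (30) gives

$$
|b_n|^2=\frac{\sinh^2\pi K}{\sinh^2\pi K+\cosh^2\pi\mu}\le\min\{1,e^{2\pi(K-\mu)}\}.
$$

By concavity of the square root, $K-\mu\le\nu_n+O(\hbar)$. Together with Eq. (24), these bounds give

$$
|c_nb_n|\le Cc_*e^{-2\delta|n-n_*|},\qquad 4\delta=\min\{\theta,\;2\pi/\lambda-\theta\}.\tag{A1}
$$

Next, differentiate Eq. (30), using $dK/d\varepsilon=1/p_n$. For $\operatorname{Re}z\ge0$ and $|z|\ge\frac12$, the digamma function equals $\ln|z|+O(1)$ and has a bounded derivative. Therefore

$$
\partial_\varepsilon\ln b_n=\frac{i}{p_n}\Big[\ln\frac1\hbar-\ln(1+|K-\mu|)\Big]+O(1),\qquad
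\partial_\varepsilon^2\ln b_n=O(1).
$$

Since $1/p_n-1/\lambda=O(\hbar|\nu_n|)$, the first derivative equals $it_\hbar+O(1+|\nu_n|)$. Thus

$$
\big|\partial_\varepsilon^r\big(b_ne^{-i\varepsilon t_\hbar}\big)\big|\le C(1+|\nu_n|)^r|b_n|,\qquad r=0,1,2 .\tag{A2}
$$

On $[x_0,x_0+1]$, the functions $\psi_n/b_n$ and $\hbar\partial_x\psi_n/b_n$ are uniformly bounded. The bound from Eq. (31) persists in a small fixed complex neighborhood in $\varepsilon$, where these functions are analytic. By Cauchy's estimate, their $\varepsilon$-derivatives are bounded as well.

Finally, $[H_0,\eta]/\hbar=-\eta'\hbar\partial_x-\hbar\eta''/2$. Integrating by parts twice in $\varepsilon$ and using Eqs. (A1) and (A2) yields Eq. (29).

## Appendix B: Removal of the energy smoothing

Assume that $\mathcal K$ has zero length. Let $\mathbf v(\varepsilon)$ be the vector of outgoing amplitudes in the channels at $x\to+\infty$, multiplied by $fe^{-i\varepsilon t_\hbar}/c_*$. Then $|\mathbf v|^2=f^2\mathcal P/c_*^2$. The Fourier transform of $\mathbf v$ in $\varepsilon$ is the amplitude of the arrival time, counted from $t_\hbar$.

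By Step 4, the state $\Psi_1/c_*$ equals $\Psi_++\Psi_-$ up to a remainder of arbitrarily small norm. The part $\Psi_-$ contributes $o(1)$ to $\mathbf v$. The part $\Psi_+$ is a WKB state with compact support in $O_+$, so its arrival times lie in a bounded interval independent of $\hbar$, up to $o(1)$ in norm.

It follows that the Fourier transform of $\mathbf v$ has uniformly small tails as $\hbar\to0$. Hence $\mathbf v$, and with it $|\mathbf v|$, is equicontinuous under translations in $L^2(d\varepsilon)$. These functions are bounded in $L^2$ and are supported in a fixed interval. By the Kolmogorov–Riesz theorem, every sequence $\hbar\to0$ has a subsequence along which $|\mathbf v|$ converges in $L^2$, and thus $|\mathbf v|^2$ converges in $L^1$.

We may assume that $n_*$ modulo 1 and $t_\hbar$ modulo $2\pi$ converge along the same subsequence. Equation (26), applied with $f$ multiplied by arbitrary smooth functions, identifies the limit of $|\mathbf v|^2$ with that of $\lambda f^2e^{\theta\varepsilon}\mathcal A_{\mathcal R}$. This proves Eq. (27).
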